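\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{hypo}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\fT}{\mathfrak T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\begin{center}
{\Large Periodic media and thin periodic layers meeting edges and vertices:\\[1mm] asymptotic analysis to any order in polyhedra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\\
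We study a scalar elliptic Dirichlet problem in a polyhedron of any dimension, convex or not. The medium is $\delta$-periodic and may contain thin periodic layers, possibly perforated, that end on edges and vertices. We prove that the far field, the near field and the eigenvalues have asymptotic expansions to any order in powers of $\delta$ and $\ln\delta$. The exponents are given explicitly by the tangent cones of the polyhedron. The result covers rational polyhedra with measurable coefficients and, for smooth coefficients, almost every orientation of any polyhedron. The proof replaces the matching of asymptotic expansions by an exact renormalization identity, and needs no description of the edge and vertex singularities of the limit problem.

\tableofcontents

\section*{Introduction}

This work concerns an elliptic problem in a polyhedron that is filled with a material of small period $\delta$, and that may be crossed or lined by thin periodic layers. The solution oscillates in the bulk, has boundary layers along the faces and the thin layers, and is singular at the edges and vertices where these boundary layers meet. The singularities get stronger at each order of the two-scale expansion, which therefore breaks down after a few terms. We ask whether an expansion to any order exists nevertheless, and which powers of $\delta$ it contains.

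For thin layers, the answer is known in the plane. Caloz, Costabel, Dauge and Vial~\cite{CCDV} treated a homogeneous coating of a polygon. Delourme, Schmidt and Semin~\cite{DSS} treated a periodic row of holes joining two re-entrant corners, by combining matched asymptotic expansions with surface homogenization. For the Helmholtz equation, a second order expansion for such a row is given in~\cite{SDS}, and Baudet~\cite{Bau1,Bau2} obtained all orders for a homogeneous coating ending at a corner.

For media that are periodic in the bulk, Nazarov~\cite{Naz} constructed complete expansions in a rectangle, and indicated their extension to systems and to polygons with vertices on the lattice. The first correctors in convex domains with rational sides are due to Moskow and Vogelius~\cite{MV} and to Allaire and Amar~\cite{AA}. G\'erard-Varet and Masmoudi~\cite{GVM} reached Diophantine normals, and obtained a second order interior approximation when the homogenized solution is smooth enough up to the boundary. In convex Diophantine polygons, Prange~\cite{Pra1} identified the first order correction of the eigenvalues. Corner correctors and regularity in convex polytopes are studied for random media in~\cite{JRS,BFJR}.

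To our knowledge, no complete expansion was available for these problems in a polyhedron of dimension three or more, nor in a periodic polygon with irrational slopes. We prove one in all these situations, with bulk oscillations and thin layers present at the same time.

A matching procedure in dimension three would have to couple infinitely many edge and vertex singularities at each order. We proceed differently. We eliminate the length scales below $\sqrt t$ and obtain an effective operator $K_t$ with a bounded, localized kernel. The dependence of $K_t$ on $t$ is governed by a heat equation with a quadratic term. This is the quadratic case of the flow equation of Polchinski~\cite{Pol}, written with a regulator of the type used by Wetterich~\cite{Wet}. On a cone, small $\delta$ is equivalent to large $t$, and we expand the flow in self-similar variables, as is done for parabolic equations in~\cite{GW}. An induction on the codimension then treats the bulk, the faces, the edges and the vertices by one argument. Renormalization is used in homogenization for other purposes in~\cite{AK}.

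\section{Description of the problem and main results}

\subsection{Description of the problem}

Let $d\ge2$, let $\LL\subset\R^d$ be a lattice and let $\T=\R^d/\LL$. We fix a finite family $(\ell_i)_{i\in I}$ of non-constant affine functions, with linear parts $\ell_i'$. A \emph{cell} is a non-empty set obtained by prescribing the sign ($-$, $0$ or $+$) of every $\ell_i$. The polyhedron $\Omega$ is a bounded non-empty set, equal to the interior of a union of closures of $d$-dimensional cells. From now on we only consider cells contained in $\overline\Omega$. A \emph{vertex} is a cell reduced to a point. The closure of every cell contains a vertex.

The medium is described by a Borel function $a(y,Y)$ on $\T\times[-1,1]^I$ whose values are real symmetric matrices. Each value is either $0$ (a hole) or has its eigenvalues in a fixed compact subset of $(0,\infty)$. When all the $Y_i$ equal $\pm1$, we require that $a(y,Y)=a_0(y)\neq0$. With $[s]=\max(-1,\min(1,s))$, we set
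\begin{equation}
a^\delta(x)=a\Big(\frac x\delta,\big([\ell_i(x)/\delta]\big)_{i\in I}\Big),\qquad \Omega^\delta=\{x\in\Omega: a^\delta(x)\ne0\}.
\end{equation}
Thus $a^\delta=a_0(\cdot/\delta)$ outside layers of thickness $O(\delta)$ around the hyperplanes $\{\ell_i=0\}$. The pattern in a layer may stop or change where it meets another hyperplane. After a linear change of variables, we assume that \emph{the homogenized matrix of $a_0$ is the identity}.

For $z\in\mathbb C$ we consider the problem
\begin{equation}\label{pb}
-\dv(a^\delta\nabla u^\delta)-zu^\delta=f\ \text{ in }\Omega^\delta,\qquad a^\delta\nabla u^\delta\cdot\mathbf n=0\ \text{ on }\partial\Omega^\delta\setminus\partial\Omega,\qquad u^\delta=0\ \text{ on }\partial\Omega .
\end{equation}
It is posed variationally in the space $V$ of restrictions to $\Omega^\delta$ of functions of $H^1_0(\Omega)$, with the $H^1(\Omega^\delta)$ norm. Elements of $V$ and their gradients are extended by zero. The limit operator is the Dirichlet Laplacian $A=-\Delta$ on $\Omega$.

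\subsection{Local models and assumptions}

Let $\sigma$ be a cell and $I(\sigma)=\{i:\ell_i=0\text{ on }\sigma\}$. We use the following objects.
\begin{itemize}
\item The \emph{axis} $F_\sigma=\bigcap_{i\in I(\sigma)}\ker\ell_i'$, whose codimension is denoted by $d_\sigma$.
\item The \emph{star} $U_\sigma$, which is the open set where each $\ell_i$, $i\notin I(\sigma)$, has the same sign as on $\sigma$.
\item The tangent cone $D_\sigma=F_\sigma\times\mathcal C_\sigma$ of $\Omega$ along $\sigma$, where $\mathcal C_\sigma$ is an open cone of $F_\sigma^\perp$.
\item For a \emph{phase} $\theta\in\T$, the \emph{model} coefficient $a_\sigma^\theta(X)=a(\theta+X,Y)$ on $D_\sigma$. Here $Y_i=[\ell_i'(X)]$ if $i\in I(\sigma)$, and $Y_i$ is the sign of $\ell_i$ on $\sigma$ otherwise.
\end{itemize}
If $v\in\overline\sigma$ is a vertex, then $\Omega$ coincides with $v+D_\sigma$ in $U_\sigma$. Moreover $a^\delta(x)=a_\sigma^{v/\delta}((x-v)/\delta)$ for $x\in U_\sigma$ with $\dist(x,\partial U_\sigma)\ge C\delta$.

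\begin{hypo}\label{hyp}
One of the following two conditions holds.
\begin{itemize}
\item[\rm(P)] \emph{Periodic case.} The parameter $\delta$ runs over a set accumulating at $0$, along which the models $a_\sigma^{v/\delta}$ ($v\in\overline\sigma$) do not depend on $\delta$. Each of them is invariant under a lattice of full rank in $F_\sigma$. Finally, if $(D,a)$ is $(\Omega,a^\delta)$ or one of these models, each $u\in H^1_0(D)$ coincides on $\{a\ne0\}$ with some $\tilde u\in H^1_0(D)$ such that
\begin{equation}\label{ext}
\|\nabla\tilde u\|_{L^2(D)}\le C\|\nabla u\|_{L^2(\{a\neq0\})},\qquad C\text{ independent of }\delta .
\end{equation}
\item[\rm(Q)] \emph{Quasi-periodic case.} The parameter $\delta\in(0,1)$ is arbitrary, there are no holes, and $a$ has bounded $y$-derivatives of all orders. There are $c,\tau>0$ such that, for every cell $\sigma$ and every $\mathbf k$ in the dual lattice, the projection $\mathbf k_\sigma$ of $\mathbf k$ on $F_\sigma$ either vanishes or satisfies $|\mathbf k_\sigma|\ge c|\mathbf k|^{-\tau}$.
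\end{itemize}
\end{hypo}

The first two requirements of (P) hold if the $\ell_i$ have rational coefficients in a basis of $\LL$ and $1/\delta$ is a multiple of a common denominator of the vertices. Inequality~\eqref{ext} is the usual extension property~\cite{CSJP}. It holds for scaled copies of a smooth hole with connected exterior, separated from each other and from $\partial\Omega$ by a distance of order $\delta$. The arithmetic condition in (Q) holds for almost every rotation of any given family of hyperplanes (by the Borel--Cantelli lemma), and whenever the normals are algebraic in a basis of the dual lattice (by Liouville's inequality). Some such condition is to be expected, since boundary layers can converge arbitrarily slowly without it~\cite{Pra2}.

In case (Q), we let $\Theta(\delta)=(v/\delta\bmod\LL)_v$ be the vector of the phases of all vertices, and $\fT$ be the closure of the set of these vectors. By Kronecker's theorem, every $\Theta=(\theta_v)_v\in\fT$ is a limit of $\Theta(\delta_k)$ with $\delta_k\to0$. In case (P), we freeze the phases at one admissible value of $\delta$. Then $\Theta(\delta)$ is constant and $\fT$ is a single point.

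\subsection{Main results}

If $d_\sigma\ge2$, let $\Lambda_\sigma$ be the set of $\nu\ge0$ such that $\nu(\nu+d_\sigma-2)$ is a Dirichlet eigenvalue of the Laplace--Beltrami operator on the intersection of $\mathcal C_\sigma$ with the unit sphere. For a boundary edge of opening $\vartheta$, these are the numbers $m\pi/\vartheta$, $m\geq1$. If $d_\sigma\le1$, let $\Lambda_\sigma=\{0\}$. The set of exponents is
\begin{equation}
\Gamma=\text{the additive semigroup generated by }0,\ 1\text{ and all }\ \nu+\nu'+d_\sigma-2\quad(d_\sigma\ge2,\ \nu,\nu'\in\Lambda_\sigma).
\end{equation}
It is a locally finite subset of $[0,\infty)$.

We say that a family $w^\delta$ in a Banach space has a \emph{complete expansion} with exponents in a locally finite set $\Gamma'$ if there are integers $J(\gamma)$ and continuous functions $w_{\gamma,j}$ on $\fT$ such that, for every $N$,
\begin{equation}
w^\delta=\sum_{\gamma\in\Gamma',\,\gamma\le N}\ \sum_{j=0}^{J(\gamma)}\delta^\gamma(\ln\delta)^j\,w_{\gamma,j}(\Theta(\delta))+o(\delta^N).
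\end{equation}
The coefficients are constants in case (P) and quasi-periodic functions of $1/\delta$ in case (Q). They are unique. Indeed, the leading coefficient of the difference of two expansions tends to zero along $\Theta(\delta)$, and hence vanishes on $\fT$.

Assumption~\ref{hyp} is in force throughout. In the first two theorems, $f\in C_c^\infty(\Omega)$ and $z$ is not an eigenvalue of $A$.

\begin{theo}[Far field]\label{thmFF}
Problem~\eqref{pb} is uniquely solvable for small $\delta$. Let $U\subset\Omega$ be an open set on which $a^\delta=a_0(\cdot/\delta)$ for all small $\delta$. There are functions $u_{\gamma,j}(\Theta;x,y)$, $\gamma\in\Gamma$, $0\le j\le J(\gamma)$, continuous in $\Theta\in\fT$ with values in $C^\infty(U;H^1(\T))$, such that for every $N$ and every $\omega\Subset U$,
\[
\Big\|u^\delta-\sum_{\gamma\le N+1}\sum_{j=0}^{J(\gamma)}\delta^\gamma(\ln\delta)^j\,u_{\gamma,j}\Big(\Theta(\delta);x,\frac x\delta\Big)\Big\|_{H^1(\omega)}=o(\delta^N).
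\]
The only term with $\gamma=0$ is $(A-z)^{-1}f$. If $a_0$ is constant, the terms do not depend on $y$.
\end{theo}

\begin{theo}[Near field]\label{thmNF}
Let $v$ be a vertex and $\rho>0$. The function $X\mapsto u^\delta(v+\delta X)$ has a complete expansion, with exponents in $\Lambda_v+\Gamma$, in the $H^1$ norm of the set $\{X\in D_v:\ |X|<\rho,\ a_v^{v/\delta}(X)\ne0\}$, which does not depend on $\delta$.
\end{theo}

\begin{theo}[Eigenvalues]\label{thmEV}
Let $\lambda^0$ be an eigenvalue of $A$ of multiplicity $q$. Exactly $q$ eigenvalues of Problem~\eqref{pb} converge to $\lambda^0$. They are the eigenvalues of a symmetric $q\times q$ matrix that has a complete expansion with exponents in $\Gamma$. In particular, if $q=1$, the eigenvalue itself has such an expansion.
\end{theo}

One may add to the family $(\ell_i)$ hyperplanes on which $a$ does not depend, provided that Assumption~\ref{hyp} still holds. This turns a point of a face or of an edge into a vertex. Theorem~\ref{thmNF} then describes the boundary layer at that point.

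\begin{rem}[Examples]
The problem of~\cite{DSS} falls under (P), with $d=2$ and $a_0=\mathrm{Id}$, and there $\Gamma=\{0,1,\frac43,2,\frac73,\frac83,\dots\}$. Its three-dimensional version, a perforated plate across the mouth of a rectangular duct, also falls under (P). For a cube with one octant removed (the Fichera corner), filled with a material of cubic symmetry, $\Gamma$ begins with $0$, $1$, $\frac43$, $2\nu_1+1$, $2$. Here $\nu_1\approx0.454$ is the first exponent of the re-entrant vertex.
\end{rem}

\begin{rem}[The vertex exponents occur]
Let $\Omega$ be connected, $z=0$, $0\le f\not\equiv0$, and $u^0=A^{-1}f$. Let $v\in\partial\Omega$ be a vertex and $\nu_1=\min\Lambda_v$. Take $a^\delta=2\,\mathrm{Id}$ on $O_\delta=\{x\in\Omega:|\ell_i(x)|<\delta\text{ for all }i\in I(v)\}$ and $a^\delta=\mathrm{Id}$ elsewhere. By the primal and dual variational principles, $\int f(u^0-u^\delta)$ lies between $\frac12\int_{O_\delta}|\nabla u^0|^2$ and $\int_{O_\delta}|\nabla u^0|^2$. Since $u^0>0$, it is of exact order $\delta^{2\nu_1+d-2}$.
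\end{rem}

\begin{rem}
The theorems give the existence and the form of the expansions. Our construction of the coefficients involves a limit, and does not provide explicit matching formulas such as those of~\cite{DSS,Bau1}. We make no claim on the convergence of the series.
\end{rem}

\subsection{Outlook of the paper}

Section~\ref{sec2} introduces the effective operator and the identity that relates its values at two scales. In Section~\ref{sec3} we expand it to any order on each model cone. In Section~\ref{sec4} we assemble the cones and prove the three theorems. The uniform estimates and two technical lemmas are proved in the appendices.

\section{Analysis of the coarse-grained problems}\label{sec2}

\subsection{The effective operator}

A \emph{medium} $(D,a)$ is either $(\Omega,a^\delta)$ or a model $\big(v+D_\sigma,\ a_\sigma^\theta((\cdot-v)/\delta)\big)$ with $v\in\overline\sigma$. In a model, $\delta>0$ is arbitrary and \emph{independent of the phase}; the phase is $\theta_v$ in case (P) and is arbitrary in case (Q). We keep the notation $V$ and $A$ for the variational space and the Dirichlet Laplacian of the medium. Operators on $L^2(D)$ are regarded as operators on $L^2(\R^d)$, and $\langle u,w\rangle=\int uw$.

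Let $H=A-z$. For $t>0$ with $t|z|\le1$, we define the following functions of $A$:
\begin{equation}
S_t=e^{-tH/2},\qquad Q_t=\int_0^te^{-sH}\,ds,\qquad B_t=S_tQ_t^{-1}=\frac{H}{2\sinh(tH/2)},\qquad M_t=S_tB_t=\frac H{e^{tH}-1}.
\end{equation}
They satisfy
\begin{equation}\label{alg}
H+M_t=Q_t^{-1},\qquad Q_{t+s}=Q_t+S_t^2Q_s .
\end{equation}
For $f\in L^2(D)$, let $R_tf$ be the solution $u\in V$ of
\begin{equation}\label{defR}
\int a\nabla u\cdot\nabla\psi+\langle(M_t-z)u,\psi\rangle=\langle f,\psi\rangle\qquad\forall\psi\in V.
\end{equation}
The term $M_t$ acts as a mass of size $1/t$ on the wavelengths larger than $\sqrt t$. We set
\begin{equation}
K_t=M_t-B_tR_tB_t,\qquad Z_t=P_\delta R_tB_t,\qquad\text{where }\ P_\delta u=\big(\delta^{d/2}u,\ \delta^{1+d/2}\nabla u\big)(v+\delta X)\big|_{|X|<\rho}.
\end{equation}
In $P_\delta$, the vertex $v$ and the radius $\rho$ are fixed, and the target space is $L^2(\{|X|<\rho\})^{1+d}$. The operator $Z_t$ is needed only for the near field. If $a\equiv\mathrm{Id}$, then $R_t=Q_t$ and $K_t=0$.

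Dilating the medium by the factor $t^{-1/2}$ reduces $(t,\delta,z)$ to $(1,h,\zeta)$, with
\[
h=\delta/\sqrt t,\qquad\zeta=tz .
\]
We drop the index $t$ for the operators of the dilated medium. The kernels are related by
\begin{equation}\label{scal}
K_t(x,y)=t^{-1-d/2}K(x/\sqrt t,y/\sqrt t),\qquad Z_t(y)=t^{-d/4}Z(y/\sqrt t).
\end{equation}

\subsection{Uniform estimates}

For a small $\alpha>0$, let $\|T\|_\alpha$ be the supremum of $\|e^{\alpha\phi}Te^{-\alpha\phi}\|$ over all bounded $1$-Lipschitz functions $\phi$. This is an algebra norm. We write $\cB(y,r)$ for balls, and $O(h^\infty)$ for a quantity that is $O(h^N)$ for all $N$. The next proposition is proved in Appendix~\ref{appA}.

\begin{prop}\label{propEst}
There are $\alpha,\kappa,h_0,\zeta_0>0$ with the following properties. For all dilated media with $h\le h_0$ and $|\zeta|\le\zeta_0$, Problem~\eqref{defR} is coercive, and all the operators above are holomorphic in $\zeta$. Moreover, with uniform constants:
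\begin{itemize}
\item[\rm(i)] The operators $S,Q,B,M,R,\nabla R$ are bounded in $\|\cdot\|_\alpha$. The columns $\beta_y=B(\cdot,y)$ are bounded in $L^2$, and
\begin{equation}\label{small}
K(x,y)=M(x,y)-\langle R\beta_y,\beta_x\rangle,\qquad|K(x,y)|\le Ch^\kappa e^{-2\alpha|x-y|},\qquad\|Z(y)\|\le Ce^{-\alpha|y-v|}.
\end{equation}
\item[\rm(ii)] Suppose that two media coincide in $\cB(y,r)$, $r\ge1$. If $T$ is one of the six operators in {\rm(i)} and primes refer to the second medium, then
\[
\|(T-T')1_{\cB(y,r/2)}\|+\sup_x|K(x,y)-K'(x,y)|\le Ce^{-cr}.
\]
\end{itemize}
\end{prop}

Closeness on a ball is inherited by products, on a smaller ball. Indeed, for operators bounded in $\|\cdot\|_\alpha$,
\begin{equation}\label{prod}
\|(T_1T_2-T_1'T_2')1_{\cB(y,r/2)}\|\le C\sum_{i=1,2}\|(T_i-T_i')1_{\cB(y,r)}\|+Ce^{-\alpha r/2}.
\end{equation}
The same is true for $(1+T)^{-1}$ when $\|T\|_\alpha,\|T'\|_\alpha\le\frac12$, by the resolvent identity.

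The arithmetic part of Assumption~\ref{hyp} is used only in the following lemma. As in~\cite{GVM}, in case (Q) we regard the phase as a variable on the torus.

\begin{lema}[Averaging along the axis]\label{lemAvg}
For a model attached to $\sigma$, the function $\xi\mapsto K(x+\xi,y+\xi)$ has a mean value $\overline K(x,y)$ over $\xi\in F_\sigma$, and $K-\overline K=O(h^\infty)$ uniformly. The kernel $\overline K$ is invariant under simultaneous translations of $x$ and $y$ along $F_\sigma$. It is unchanged if an element of $F_\sigma+\LL$ is added to $\theta$, and in case {\rm(Q)} if an element of the closure of $F_\sigma+\LL$ is added.
\end{lema}

\begin{proof}
The heat kernel $p_s$ of $D_\sigma$ is the product of a Gaussian in $F_\sigma$ and of the heat kernel of $\mathcal C_\sigma$. We have $\beta_y=(Be^{A/4})p_{1/4}(\cdot,y)$, with $Be^{A/4}$ bounded. Hence $\xi\mapsto\beta_{y+\xi}$ has bounded derivatives of all orders in $L^2$. By~\eqref{small}, $\xi\mapsto K(x+\xi,y+\xi)$ has derivatives of all orders bounded uniformly in $h$. In case (P) this function is periodic with periods of size $h$, so its Fourier series gives the claim.

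In case (Q), we have $K^\theta(x+\xi,y+\xi)=K^{\theta+\xi/h}(x,y)$. The form in~\eqref{defR} is uniformly coercive and has bounded $\theta$-derivatives. Therefore $\theta\mapsto K^\theta(x,y)$ has uniformly bounded derivatives of all orders. Its Fourier coefficients thus satisfy, for all $j$,
\[
|\widehat K_{\mathbf k}|\le C_j|\mathbf k|^{-j}\qquad\text{and}\qquad|\mathbf k_\sigma|^j|\widehat K_{\mathbf k}|\le C_jh^j .
\]
Take the geometric mean of these two bounds, with a larger $j$ in the first one. By (Q), the modes with $\mathbf k_\sigma\ne0$ then sum to $O(h^\infty)$. The remaining modes form $\overline K$.
\end{proof}

\subsection{The change of scale identity}

\begin{lema}\label{lemFlow}
Assume that $\delta\le h_0\sqrt t$ and $(t+s)|z|\le\zeta_0$.
\begin{itemize}
\item[\rm(i)] If $\|Q_sK_t\|<1$, then
\begin{equation}\label{flow}
K_{t+s}=S_sK_t(1+Q_sK_t)^{-1}S_s,\qquad Z_{t+s}=Z_t(1+Q_sK_t)^{-1}S_s .
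\end{equation}
\item[\rm(ii)] For the medium $(\Omega,a^\delta)$, suppose that $H+K_t$ is invertible. Then~\eqref{pb} has a unique solution $u^\delta=G^\delta f$, with $G^\delta=R_t+R_tB_t(H+K_t)^{-1}B_tR_t$, and
\begin{equation}\label{green}
S_tG^\delta S_t=(H+K_t)^{-1}-Q_t,\qquad P_\delta G^\delta S_t=Z_t(H+K_t)^{-1}.
\end{equation}
\end{itemize}
\end{lema}

\begin{proof}
(i) Let $w\in L^2(D)$, $u=R_{t+s}B_{t+s}w$ and $w'=Q_{t+s}^{-1}(S_sQ_tw+S_tQ_su)$. By~\eqref{alg},
\[
B_tw'=B_{t+s}w+(M_t-M_{t+s})u ,
\]
so that $u=R_tB_tw'$. Using~\eqref{alg} again,
\[
K_tw'=M_tw'-B_tu=Q_{t+s}^{-1}(S_t^2S_sw-S_tu).
\]
It follows that $S_sK_tw'=M_{t+s}w-B_{t+s}u=K_{t+s}w$ and that $w'+Q_sK_tw'=S_sw$. This gives both identities.

(ii) A function $u\in V$ solves~\eqref{pb} if and only if $u=R_t(f+M_tu)$. Let $g\in L^2(\Omega)$, $w=(H+K_t)^{-1}g$ and $u=R_tB_tw$. Then $B_tu=(M_t-K_t)w=Q_t^{-1}w-g$. Hence
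\[
S_tu=w-Q_tg,\qquad M_tu=B_tw-S_tg .
\]
Thus $u$ solves~\eqref{pb} with right-hand side $S_tg$. For a general $f$, take $g=B_tR_tf$. Then $M_t(R_tf+u)=B_tw$, so $R_tf+u$ solves~\eqref{pb}. Uniqueness follows from the Fredholm alternative, and~\eqref{green} follows from the previous display.
\end{proof}

The first identity of~\eqref{flow} is the integrated form of $\partial_tK_t=-\frac12(HK_t+K_tH)-K_t^2$.

\section{Analysis of the model problems in the cones}\label{sec3}

In this section the medium is a model attached to a cell $\sigma$, with $v$ placed at the origin. We write $k(h)=k^\sigma(h)$ and $Z(h)$ for the kernels at $t=1$. They are bounded functions of the phase, of $\zeta$ and of the space variables, and they are holomorphic in $|\zeta|<\zeta_0$. Sup norms are taken over all these variables.

We say that $u(h)$ has an \emph{expansion of order $N$} if there is a finite sum $P(h)=\sum c_{\gamma,j}h^\gamma(\ln h)^j$, with $\gamma<N$, such that $u-P=O(h^{N'})$ for all $N'<N$. If $u(h)$ stays in a closed subspace, so do the coefficients. For a fixed finite set of pairs $(\gamma,j)$ with $j\le J$, the substitution $h=h_1s$ and the linear independence of the functions $s^\gamma(\ln s)^j$ on $[\frac12,1]$ give
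\begin{equation}\label{coef}
\|c_{\gamma,j}\|\le Ch_1^{-\gamma}(1+|\ln h_1|)^{J}\sup_{h_1/2\le h\le h_1}\|P(h)\| .
\end{equation}

\subsection{The linear part of the flow}

For $0<\lambda\le1$, let $s=(1-\lambda^2)/2$ and let $p_s$ be the heat kernel of $D_\sigma$. We define
\begin{align}
(\cS_\lambda k)(\zeta;x,y)&=\lambda^{d-2}e^{2s\zeta}\iint p_s(x,\lambda x')\,k(\lambda^2\zeta;x',y')\,p_s(\lambda y',y)\,dx'dy',\label{Sk}\\
(\cS_\lambda Z)(\zeta;y)&=\lambda^{d/2}e^{s\zeta}\int Z(\lambda^2\zeta;y')\,p_s(\lambda y',y)\,dy' .\label{SZ}
\end{align}
These operators dilate a kernel from the time $\lambda^2$ according to~\eqref{scal}, and then apply $S_{1-\lambda^2}$. Hence $\cS_\lambda\cS_\mu=\cS_{\lambda\mu}$. For $\lambda\in[\frac12,1]$ and small $h$, Lemma~\ref{lemFlow} between the times $\lambda^2$ and $1$ reads
\begin{equation}\label{step}
k(h)=\cS_\lambda\big[k(1+Q_{\lambda^{-2}-1}k)^{-1}\big](h/\lambda),\qquad Z(h)=\cS_\lambda\big[Z(1+Q_{\lambda^{-2}-1}k)^{-1}\big](h/\lambda).
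\end{equation}

We consider two classes of functions, both holomorphic in $\zeta$. Each comes with a weight $\varpi$ and a set of exponents $\Gamma_0$.
\begin{itemize}
\item[(a)] Kernels on $D_\sigma\times D_\sigma$ that are invariant along $F_\sigma$. Here $\varpi=1+|x-y|+\dist(y,F_\sigma)$ and $\Gamma_0=d_\sigma-2+\Lambda_\sigma+\Lambda_\sigma+\N$.
\item[(b)] When $\sigma$ is a vertex, functions of $y\in D_\sigma$ with values in a Hilbert space. Here $\varpi=1+|y|$ and $\Gamma_0=\frac d2+\Lambda_\sigma+\N$.
\end{itemize}
We set $|u|_m=\sup\varpi^m|u|$. By the Gaussian upper bound for $p_s$, the operators $\cS_\lambda$, $\frac12\le\lambda\le1$, are uniformly bounded in each of these norms. They are also bounded in the sup norm on kernels with no invariance. The next two lemmas are proved in Appendix~\ref{appB}.

\begin{lema}\label{lemInterp}
Let $\varpi\ge1$ be any weight. Suppose that $u(h)$, $0<h\le h_0$, is bounded in $|\cdot|_m$ for every $m$ and has an expansion of order $N$ in the sup norm. Then this is an expansion of order $N$ in every norm $|\cdot|_m$.
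\end{lema}

\begin{lema}\label{lemS}
In both classes, for every $N$ there is an $m$ such that
\[
\cS_\lambda=\sum_{\gamma\in\Gamma_0,\,\gamma<N}\lambda^\gamma\cS^{(\gamma)}+O(\lambda^N),\qquad0<\lambda\le1,
\]
in the space of bounded operators from $|\cdot|_m$ to $|\cdot|_0$.
\end{lema}

The following lemma takes the place of the matching procedure. Its last step is the classical asymptotic analysis of a Mellin convolution (compare~\cite{BS}).

\begin{lema}\label{lemKey}
Let $u(h)$, $0<h\le h_0$, belong to class {\rm(a)} or {\rm(b)} and be bounded in every norm $|\cdot|_m$. Suppose that
\[
e_\lambda(h)=u(h)-\cS_\lambda u(h/\lambda)
\]
has an expansion of order $N$ in the sup norm, uniformly in $\lambda\in[\frac12,1]$, with exponents in a set $\Gamma'$. Then $u$ has an expansion of order $N$ in the sup norm, with exponents in $\Gamma'\cup\Gamma_0$.
\end{lema}

\begin{proof}
Extend $u$ by zero for $h>h_0$, so that $e_\lambda$ also vanishes there. By the semigroup property,
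\[
\int_0^1\cS_\mu e_{1/2}(h/\mu)\frac{d\mu}\mu=\int_{1/2}^1\cS_\mu u(h/\mu)\frac{d\mu}\mu .
\]
Therefore
\begin{equation}\label{mellin}
(\ln2)\,u(h)=\int_{1/2}^1e_\mu(h)\frac{d\mu}\mu+\int_{h/h_0}^1\cS_\mu e_{1/2}(h/\mu)\frac{d\mu}\mu .
\end{equation}
The first integral has an expansion of order $N$. By Lemma~\ref{lemInterp}, $e_{1/2}$ has an expansion of order $N$ in every weighted norm. We insert it, together with Lemma~\ref{lemS}, in the second integral, and we take $N'<N$ larger than all the exponents that appear.

The product of two explicit terms integrates to a combination of terms $h^\gamma(\ln h)^j$ with $\gamma\in\Gamma'\cup\Gamma_0$. The product of the two remainders contributes $O(h^{N'})$. If $e^{\rm rem}(s)=O(s^{N'})$ is the remainder of $e_{1/2}$, then
\[
\int_{h/h_0}^1\mu^\gamma e^{\rm rem}(h/\mu)\frac{d\mu}\mu=h^\gamma\int_0^{h_0}s^{-\gamma}e^{\rm rem}(s)\frac{ds}s+O(h^{N'}).
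\]
Finally, the remainder of $\cS_\mu$ is multiplied by explicit terms $(h/\mu)^\gamma\ln^j(h/\mu)$. We expand the logarithm and extend the integral down to $\mu=0$, which again costs $O(h^{N'})$.
\end{proof}

\subsection{Expansion of the effective operator}

\begin{prop}\label{propK}
For every cell $\sigma$, the kernel $k^\sigma(h)$ has expansions of all orders in the sup norm, with exponents in $\Gamma\cap[\kappa,\infty)$. The coefficients are continuous in the phase.
\end{prop}

\begin{proof}
We argue by induction on $d_\sigma$, and we write $F=F_\sigma$ and $k=k^\sigma$.

\emph{Step 1: localization near the axis.} Suppose that $d_\sigma\ge1$. A point of $\overline{D_\sigma}\setminus F$ lies in the cone spanned by a cell $\sigma'$ with $\sigma\subset\overline{\sigma'}$ and $d_{\sigma'}<d_\sigma$. Near this point, the $\ell'_i$ with $i\in I(\sigma)\setminus I(\sigma')$ do not vanish. We cover the compact set $\overline{\mathcal C_\sigma}\cap\{|y|=1\}$ by such neighbourhoods and use homogeneity. This gives $c>0$ and an $F$-invariant Borel map $y\mapsto\sigma'(y)$ such that the models of $\sigma$ and $\sigma'(y)$, with the same phase, coincide in $\cB(y,c\dist(y,F)-Ch)$. On $D_\sigma\times D_\sigma$ we set
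\[
k^\sharp(h;x,y)=\overline{k^{\sigma'(y)}}(h;x,y),\qquad k^\flat=(\overline k-k^\sharp)\,1_{\{\dist(y,F)\le1/h\}} .
\]
If $d_\sigma=0$, we set $k^\sharp=0$ and $k^\flat=\overline k$.

By the induction hypothesis and Lemma~\ref{lemAvg}, $k^\sharp$ has expansions of all orders, with exponents in $\Gamma$. Since $F\subset F_{\sigma'}$, the kernel $k^\flat$ belongs to class (a). Proposition~\ref{propEst} and Lemma~\ref{lemAvg} give, for all $m$,
\[
|\overline k-k^\sharp|\le C_m\min\big(e^{-2\alpha|x-y|},\ e^{-c\dist(y,F)}+h^m\big).
\]
Hence $k^\flat$ is bounded in every norm $|\cdot|_m$, and
\begin{equation}\label{split}
k=k^\sharp+k^\flat+O(h^\infty)\quad\text{in the sup norm.}
\end{equation}

\emph{Step 2: gain of $\kappa$ orders.} By~\eqref{small}, $k$ has an expansion of order $\kappa$, with no terms. Suppose that it has an expansion of order $N\ge\kappa$ with exponents in $\Gamma\cap[\kappa,\infty)$. By Lemma~\ref{lemInterp}, this expansion holds in the norm $\sup(1+|x-y|)^{d+1}|k(x,y)|$. Composition of kernels is continuous for this norm, and so is multiplication by $Q_\tau$, uniformly in $0\le\tau\le3$. In the Neumann series
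\[
k(1+Q_\tau k)^{-1}-k=\sum_{n\ge1}(-1)^nk(Q_\tau k)^n ,
\]
every term has at least two factors $k$, each of which is $O(h^\kappa)$. The sum therefore has an expansion of order $N+\kappa$, with exponents in $\Gamma$.

By~\eqref{step}, the same is true of $k(h)-\cS_\lambda k(h/\lambda)$. By~\eqref{split}, it is then true of $k^\flat(h)-\cS_\lambda k^\flat(h/\lambda)$, uniformly in $\lambda\in[\frac12,1]$. Lemma~\ref{lemKey} shows that $k^\flat$, and hence $k$, has an expansion of order $N+\kappa$. Its exponents lie in $\Gamma\cup\Gamma_0\subset\Gamma\cup\{-2,-1\}$. Those smaller than $\kappa$ do not occur, because $k=O(h^\kappa)$.

Repeating Step 2 gives all orders. In case (Q), $k(h)$ depends continuously on $\theta$ in the sup norm, and so do the coefficients.
\end{proof}

\begin{prop}\label{propZ}
For a vertex $v$, the kernel $Z(h)$ has expansions of all orders in the sup norm, with exponents in $\frac d2+\Lambda_v+\Gamma$. The coefficients are continuous in the phase.
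\end{prop}

\begin{proof}
By~\eqref{small}, $Z$ belongs to class (b) and is bounded in every norm $|\cdot|_m$. In particular it has an expansion of order $0$, with no terms. Suppose that it has an expansion of order $N$. By Proposition~\ref{propK} and Lemma~\ref{lemInterp}, $Z\big((1+Q_\tau k)^{-1}-1\big)$ has an expansion of order $N+\kappa$. By~\eqref{step} and Lemma~\ref{lemKey}, so has $Z$. The set $\frac d2+\Lambda_v+\Gamma$ contains $\Gamma_0$ and is stable under addition of $\Gamma$, so it contains all the exponents produced.
\end{proof}

\section{Justification of the asymptotic expansions}\label{sec4}

\subsection{Assembling the cones}

Let $z$ stay in a compact set that avoids the spectrum of $A$ on $\Omega$, and let $G_0=H^{-1}$. For a fixed small $t$, we have $\|K_t\|\to0$ as $\delta\to0$, by~\eqref{small}. Lemma~\ref{lemFlow}(ii) then shows that $G^\delta:L^2(\Omega)\to V$ exists and is uniformly bounded for small $\delta$.

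The stars of the vertices cover $\overline\Omega$. We choose $r_0>0$ and a Borel map $y\mapsto v(y)$ such that $\cB(y,2r_0)\subset U_{v(y)}$ on $\overline\Omega$. For $\Theta\in\fT$ and any $\delta>0$, let $K_t^v$ and $Z_t^v$ be the operators of the model at $v$ with phase $\theta_v$. We define an operator $E_t$ on $L^2(\Omega)$ by its kernel
\[
E_t(x,y)=K_t^{v(y)}(x,y),\qquad x,y\in\Omega .
\]
The operators $S_t,Q_t,K_t,Z_t$ without superscript now refer to $\Omega$. By~\eqref{small}, there is $L_0\ge1$ such that $K_t$, $E_t$ and $E_{2t}$ have norm $O(t)$ when $\delta\le t^{L_0}$.

\begin{lema}\label{lemPatch}
The following estimates hold in operator norm as $t\to0$, uniformly in $\delta\le t^{L_0}$.
\begin{itemize}
\item[\rm(i)] If $\Theta=\Theta(\delta)$, then $K_t=E_t+O(t^\infty)$ and $Z_t=Z_t^v+O(t^\infty)$.
\item[\rm(ii)] For every $\Theta\in\fT$, whether or not it equals $\Theta(\delta)$,
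\[
E_{2t}=S_tE_t(1+Q_tE_t)^{-1}S_t+O(t^\infty),\qquad Z^v_{2t}=Z^v_t(1+Q_tE_t)^{-1}S_t+O(t^\infty).
\]
\end{itemize}
\end{lema}

\begin{proof}
After dilation, a ball of radius $r_0$ has radius $r_0/\sqrt t$. So (i) follows from Proposition~\ref{propEst} and~\eqref{prod}.

For (ii), suppose that $y\in\Omega$ and $\cB(y,r_0)\subset U_v\cap U_{v'}$. Let $\sigma$ be the cell containing the midpoint of $v$ and $v'$. Then $I(\sigma)=I(v)\cap I(v')$, and $v,v'\in\overline\sigma$. Since $v-v'\in F_\sigma$, the difference $\theta_v-\theta_{v'}$ lies in $F_\sigma+\LL$ in case (P), and in its closure in case (Q).

By Proposition~\ref{propEst}(ii), $K_t^v(\cdot,y)$ agrees up to $O(t^\infty)$ with the kernel of the model of $\sigma$ based at $v$ with phase $\theta_v$. The same holds for $v'$. By Lemma~\ref{lemAvg}, these two kernels of $\sigma$ have the same mean. They differ from it by $O(t^\infty)$, because $h\le\sqrt t$. Consequently
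\[
\|(E_t-K_t^{v(y)})1_{\cB(y,r_0)}\|=O(t^\infty)\qquad\text{for all }y\in\overline\Omega ,
\]
and likewise at time $2t$.

The model at $v(y)$ satisfies~\eqref{flow} exactly. Its operators $S_t$ and $Q_t$ agree with those of $\Omega$ on $\cB(y,r_0)$, up to $O(t^\infty)$. By~\eqref{prod}, the first estimate of (ii) holds on a ball of fixed radius around $y$. Finitely many such balls cover $\Omega$. By~\eqref{small}, $Z^v_t$ is concentrated near $v$, so the same argument at $y=v$ gives the second estimate.
\end{proof}

For an operator $E$ of small norm, let $W(E)=(H+E)^{-1}$. If $E'=S_tE(1+Q_tE)^{-1}S_t$, then
\begin{equation}\label{W}
W(E')-Q_{2t}=S_t\big(W(E)-Q_t\big)S_t,\qquad(1+Q_tE)^{-1}S_tW(E')=W(E)S_t .
\end{equation}
To see this, put $T(E)=E(1+G_0E)^{-1}$, so that $W(E)=G_0-G_0T(E)G_0$. The relation $G_0=Q_t+S_t^2G_0$ gives
\[
T(E')=S_tT(E)S_t\qquad\text{and}\qquad1-S_t^2G_0T(E)=(1+Q_tE)(1+G_0E)^{-1}.
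\]
Both identities of~\eqref{W} follow.

\subsection{Expansion of the resolvent}

\begin{prop}\label{propRes}
For every $N$ there is an integer $n$ such that each of the operators
\[
(1+A)^{-n}G^\delta(1+A)^{-n}\qquad\text{and}\qquad P_\delta G^\delta(1+A)^{-n}
\]
equals a finite sum $\sum\delta^\gamma(\ln\delta)^jc_{\gamma,j}(z,\Theta(\delta))$ up to $O(\delta^{N-1})$ in operator norm. The coefficients are continuous in $(z,\Theta)$. The exponents lie in $\Gamma$ for the first operator, and in $\frac d2+\Lambda_v+\Gamma$ for the second. For the first operator, the only term with $\gamma=0$ is $(1+A)^{-n}G_0(1+A)^{-n}$.
\end{prop}

\begin{proof}
We may assume that $N>1$ belongs to neither set of exponents. Let $\Phi^\delta$ be one of the two operators, and let
\[
Y_t=(1+A)^{-n}\sum_{i<n}\frac{(tH/2)^i}{i!}.
\]
By the spectral theorem, $Y_t$ is bounded uniformly in $t\le1$, and
\begin{equation}\label{Y}
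S_tY_t=(1+A)^{-n}+O(t^n),\qquad S_tY_{2t}=Y_t+O(t^n).
\end{equation}
For $\Theta\in\fT$ and $\delta\le t^{L_0}$, we define, in the first and second case respectively,
\[
\Psi_t(\delta,\Theta)=Y_t\big(W(E_t)-Q_t\big)Y_t,\qquad\Psi_t(\delta,\Theta)=Z_t^vW(E_t)Y_t .
\]
From~\eqref{green}, \eqref{W}, \eqref{Y} and Lemma~\ref{lemPatch}, we obtain
\begin{equation}\label{cons}
\Phi^\delta=\Psi_t(\delta,\Theta(\delta))+O(t^n),\qquad\Psi_{2t}(\delta,\Theta)=\Psi_t(\delta,\Theta)+O(t^n).
\end{equation}

Since $\Omega$ is bounded, Propositions~\ref{propK} and~\ref{propZ} and formula~\eqref{scal} give expansions in $\delta$ of $E_t$ and $Z_t^v$ in operator norm. Their constants are bounded by powers of $1/t$. We insert them in the Neumann series $W(E_t)=\sum_i(-G_0E_t)^iG_0$. This yields a number $L\ge L_0$, which depends on $N$ \emph{but not on $n$}, such that
\begin{equation}\label{temp}
\Psi_t(\delta,\Theta)=\sum\delta^\gamma(\ln\delta)^jc_{\gamma,j}(t,z,\Theta)+O(t^{-L}\delta^N)\qquad\text{for }0<\delta\le t^L .
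\end{equation}
The sum runs over a finite set of pairs with $\gamma<N$ and $j\le J$, which is independent of $t$ and $n$. The coefficients are continuous in $(z,\Theta)$.

It remains to let $t$ tend to $0$ in the coefficients. Take $n\ge LN$. We apply~\eqref{coef} to the difference of the sums~\eqref{temp} at the times $2t$ and $t$, with $\Theta$ fixed and $h_1=t^{n/N}$. By~\eqref{cons},
\[
\|c_{\gamma,j}(2t)-c_{\gamma,j}(t)\|\le Ct^{\,n(1-\gamma/N)-L}|\ln t|^J .
\]
We fix $n$ so large that the right-hand side is $O(t^{LN})$ for all the pairs $(\gamma,j)$. Along $t=2^{-i}$, the coefficients then converge uniformly to continuous limits $c_{\gamma,j}$, with error $O(t^{LN})$.

Given $\delta$, we choose $t=2^{-i}$ with $\delta\le t^L<2^L\delta$. The errors $t^n$, $t^{-L}\delta^N$ and $t^{LN}|\ln\delta|^J$ are then all $O(\delta^{N-1})$, which proves the expansion. In the first case, the only term of~\eqref{temp} with $\gamma=0$ is $Y_tS_tG_0S_tY_t$, and its limit is given by~\eqref{Y}.
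\end{proof}

By uniqueness of the coefficients, the expansions obtained for different $N$ are compatible when they are applied to functions of $\bigcap_nD(A^n)$. This space contains $C_c^\infty(\Omega)$ and the eigenfunctions of $A$.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thmNF}]
Apply the second operator of Proposition~\ref{propRes} to $(1+A)^nf$, and divide by $\delta^{d/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmFF}]
Proposition~\ref{propRes} provides a formal series
\[
\bar u=\sum\delta^\gamma(\ln\delta)^j\,\bar u_{\gamma,j}(\Theta),\qquad\bar u_{0,0}=G_0f,
\]
whose coefficients are distributions on $\Omega$. Its truncation $\bar u^N$ to $\gamma\le N$ approximates $u^\delta$ to $O(\delta^N)$ in $H^{-m}_{\rm loc}(\Omega)$, for some $m=m(N)$.

Let $\cL=-\dv a_0(\cdot/\delta)\nabla-z$. We use the classical two-scale operators $\Xi_q$ and $\overline\cL_q$, which are recalled in Appendix~\ref{appTS}. We test~\eqref{pb} with $\Xi_q\psi$, where $\psi\in C_c^\infty(U)$, and we apply~\eqref{twoscale}. The correctors have mean zero, so $\langle f,\Xi_q\psi\rangle=\langle f,\psi\rangle+O(\delta^\infty)$. We obtain
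\[
\langle u^\delta,\overline\cL_q\psi\rangle=\langle f,\psi\rangle+O(\delta^{q-1})\qquad\text{for every }q.
\]
The operator $\overline\cL_q$ is its own transpose. By uniqueness of the coefficients, $\overline\cL_\infty\bar u=f$ in $U$ as formal series. Now $\overline\cL_\infty$ is $-\Delta-z$ plus terms that carry positive integer powers of $\delta$. By induction on $\gamma$ and elliptic regularity, each $\bar u_{\gamma,j}$ is a continuous function of $\Theta$ with values in $C^\infty(U)$. We define the $u_{\gamma,j}$ as the coefficients of the formal series $\Xi_\infty\bar u$.

Let $q\ge N+2$ and $w=u^\delta-\Xi_q\bar u^N$. Then $w$ is bounded in $H^1_{\rm loc}(U)$, and $\cL w=O(\delta^N)$ in $H^{-1}_{\rm loc}(U)$ by~\eqref{twoscale}. Since the correctors have mean zero, we also have $w=O(\delta^N)$ in $H^{-m}_{\rm loc}(U)$, after increasing $m$.

Suppose that $w=O(\delta^s)$ in $H^1_{\rm loc}(U)$ with $s<N$. By interpolation, $w=O(\delta^{s+(N-s)/(m+1)})$ in $L^2_{\rm loc}(U)$. By Caccioppoli's inequality, the same bound holds in $H^1_{\rm loc}(U)$. After finitely many steps, $w=O(\delta^{N-1})$ in $H^1(\omega)$. Since $N$ is arbitrary and a term of exponent $\gamma$ is $O(\delta^{\gamma-1}|\ln\delta|^j)$ in $H^1(\omega)$, the theorem follows.
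\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmEV}]
Take $z=0$, and let $\Pi$ be the spectral projector of $A$ on $[0,\mu]$. By~\eqref{slab}, $G^\delta$ maps the unit ball of $L^2$ to within $C\delta^{1/2}$ of a bounded subset of $H^1_0(\Omega)$. Hence $\|(1-\Pi)G^\delta\|\le C(\mu^{-1/2}+\delta^{1/2})$. Moreover $G^\delta$ is symmetric, and $\Pi G^\delta\Pi\to\Pi G_0\Pi$ by Proposition~\ref{propRes}. So $G^\delta\to G_0$ in norm. It follows that exactly $q$ eigenvalues converge to $\lambda^0$, and that their spectral projector $\Pi^\delta$ converges.

Let $\varphi_1,\dots,\varphi_q$ be a real orthonormal basis of $\ker(A-\lambda^0)$. Integrating on a small circle around $\lambda^0$, we define the matrices
\[
\mathbf M_p=-\frac1{2\pi i}\oint z^p\,\big(\langle G^\delta(z)\varphi_i,\varphi_j\rangle\big)_{i,j}\,dz,\qquad p=0,1 .
\]
By Proposition~\ref{propRes}, both have complete expansions, and $\mathbf M_0\to\mathrm{Id}$. They are the mass and stiffness matrices of the basis $(\Pi^\delta\varphi_i)_i$ of the range of $\Pi^\delta$. The required matrix is $\mathbf M_0^{-1/2}\mathbf M_1\mathbf M_0^{-1/2}$. It has a complete expansion because $\Gamma$ is a semigroup.
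\end{proof}

\appendix

\section{Technical results associated with the coarse-grained problems}\label{appA}

\subsection{Two-scale correctors}\label{appTS}

We recall the classical construction~\cite{BP}. For small $(\xi,\zeta)\in\mathbb C^d\times\mathbb C$, let
\[
\mathcal A(\xi,\zeta)=-(\nabla+\xi)\cdot a_0(\nabla+\xi)-\zeta\qquad\text{on }\T .
\]
The operator $\mathcal A(0,0)$ is invertible on functions of mean zero. Hence there is a unique $\chi(\xi,\zeta)\in H^1(\T)$ of mean $1$ such that $\mathcal A\chi$ is a constant $\varsigma(\xi,\zeta)$, and both are analytic. The transpose of $\mathcal A(\xi,\zeta)$ is $\mathcal A(-\xi,\zeta)$, so $\varsigma$ is even in $\xi$.

Give $\xi$ the weight $1$ and $\zeta$ the weight $2$, and let $\chi_q,\varsigma_q$ be the Taylor polynomials of weight at most $q$. Our normalization gives $\varsigma_2=-\xi\cdot\xi-\zeta$. We set
\[
\Xi_q=\chi_q(x/\delta;\delta\nabla,\delta^2z),\qquad\overline\cL_q=\delta^{-2}\varsigma_q(\delta\nabla,\delta^2z).
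\]
The polynomial $\mathcal A\chi_q-\varsigma_q$ has only terms of weights $q+1$ and $q+2$, with coefficients in $H^{-1}(\T)$. Summing over the periods, we have
\begin{equation}\label{mult}
\|g(\cdot/\delta)\psi\|_{L^2(\R^d)}\le C\|g\|_{L^2(\T)}\|\psi\|_{H^d(\R^d)} .
\end{equation}
There is an extra factor $\delta^{1/2}$ on the right if the left-hand norm is restricted to a slab of thickness $C\delta$. Therefore
\begin{equation}\label{twoscale}
\big\|(-\dv a_0(\cdot/\delta)\nabla-z)\,\Xi_q\psi-\overline\cL_q\psi\big\|_{H^{-1}(\R^d)}\le C\delta^{q-1}\|\psi\|_{H^{q+d+3}(\R^d)} .
\end{equation}
These bounds are not affected by a shift of the phase.

\subsection{Functions of the Laplacian}\label{appFun}

Let $\Sigma=\{w:|\arg(w+1)|\le\pi/4\}$. For $w\in\partial\Sigma$, the form of $A-w$, multiplied by a suitable number of modulus one, has real part at least $c\|u\|^2_{H^1}$. Conjugation by $e^{\alpha\phi}$ changes this form by $O(\alpha)\|u\|_{H^1}^2$ (the Combes--Thomas argument). So $(A-w)^{-1}$ and $\nabla(A-w)^{-1}$ are bounded in $\|\cdot\|_\alpha$, and conjugation changes $(A-w)^{-1}$ by $O(\alpha)$ in norm.

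Suppose that $D$ and $D'$ coincide in $\cB(y,r)$, and that $f$ is supported in $\cB(y,\vartheta r)$ with $\vartheta<1$ fixed. Then $u=(A-w)^{-1}f$ is $O(e^{-cr}\|f\|)$ in $H^1$ outside a slightly larger ball. Multiplied by a cut-off function, it solves the equation in $D'$ up to $O(e^{-cr}\|f\|)$ in $H^{-1}$. Thus the two resolvents differ by $O(e^{-cr})$ on such $f$.

By Cauchy's formula on $\partial\Sigma$, these properties pass to every function of $A$ that is holomorphic near $\Sigma$ and decays exponentially in $\Sigma$. For $|\zeta|\le1$, this applies to $T=S,B,M$, to their $\zeta$-derivatives, and to $e^{A/4}T$.

The heat kernel of $D$ lies between $0$ and the Gaussian. By the maximum principle, $p_{1/8}(\cdot,y)$ changes by $O(e^{-cr})$ when $D$ is modified outside $\cB(y,r)$. Writing $T=e^{-A/8}(e^{A/4}T)e^{-A/8}$, we deduce three facts about the columns $T(\cdot,y)$:
\begin{itemize}
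\item $e^{\alpha|\cdot-y|}T(\cdot,y)$ is bounded in $L^2\cap L^\infty$;
\item $T(\cdot,y)$ is bounded in every $D(A^j)$;
\item $T(\cdot,y)$ changes by $O(e^{-cr})$ in $L^2\cap L^\infty$ when $D$ is modified outside $\cB(y,r)$.
\end{itemize}

\subsection{Proof of Proposition~\ref{propEst}}

The number $\alpha$ may be decreased a finite number of times.

\emph{Step 1: coercivity.} Let $u\in V$, and let $\tilde u$ be its extension~\eqref{ext}. The holes lie in a fixed number of slabs of thickness $Ch$, which we call the layers. The one-dimensional Sobolev inequality gives
\begin{equation}\label{slab}
\|\tilde u-u\|_{L^2}\le Ch^{1/2}\|\tilde u\|_{H^1}.
\end{equation}
For $\zeta=0$ we have $0\le M\le1$ and $A+M\ge1$. Therefore
\[
\|\tilde u\|_{H^1}^2\le2\|\nabla\tilde u\|^2+\langle M\tilde u,\overline{\tilde u}\rangle\le C\int a\nabla u\cdot\nabla\bar u+2\langle Mu,\bar u\rangle+Ch\|\tilde u\|_{H^1}^2 .
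\]
For small $h$, this shows that $V$ is complete and that~\eqref{defR} is uniformly coercive. By Appendix~\ref{appFun}, coercivity survives a small $\zeta$ and conjugation by $e^{\alpha\phi}$. So $R$ and $\nabla R$ are holomorphic in $\zeta$ and bounded in $\|\cdot\|_\alpha$. This includes $Q$, which is the operator $R$ for $a\equiv\mathrm{Id}$. The identity in~\eqref{small} is the definition of $K$. Together with $Z(y)=P_hR\beta_y$, it gives the bounds of~\eqref{small}, except for the factor $h^\kappa$.

\emph{Step 2: locality.} Let two media coincide in $\cB(y,r)$. Let $f$ be supported in $\cB(y,\vartheta r)$ with $\|f\|\le1$, and let $u=Rf$. Outside a slightly larger ball, $u$, $\nabla u$ and $Mu$ are $O(e^{-cr})$ in $L^2$. Moreover $(M-M')u=O(e^{-cr})$. Hence $u$, multiplied by a cut-off function, belongs to $V'$ and solves~\eqref{defR} for the second medium, up to $O(e^{-cr})$ in the dual norm. By coercivity, $Rf-R'f$ and its gradient are $O(e^{-cr})$.

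The bound on $K-K'$ follows from the exponential decay if $|x-y|\ge r/2$. Otherwise it follows from the identity in~\eqref{small} and from the locality of $R$, $M(x,y)$, $\beta_x$ and $\beta_y$. This proves (ii).

\emph{Step 3: smallness of $K$.} Fix $x$ and $y$, and put $w=R\beta_y$ and $g=S(\cdot,x)$. Then $\tilde w$ is bounded in $H^1$, and $g$ is bounded in every $D(A^j)$. Since $\beta_x=(H+M)g$ and $M(x,y)=\langle\beta_y,g\rangle$,
\begin{equation}\label{Kpair}
K(x,y)=\langle\beta_y,g\rangle-\langle w,(A-\zeta+M)g\rangle .
\end{equation}

We first show that $g$ is small near $\partial D$, by an argument of Davies~\cite{Dav}. Let $\varrho=\dist(\cdot,\partial D)$. The complement of $D$ fills a fixed proportion of every ball centred on $\partial D$. Under this condition, Hardy's inequality $\|u/\varrho\|\le C_H\|\nabla u\|$ holds on $H^1_0(D)$, with $C_H$ depending only on $d$ and on that proportion~\cite{Anc}. For $0<\eta<\frac12$, let
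\[
\omega=\max\big(\eta,\min(1,\varrho)\big)^{-\kappa_0},\qquad\text{where }0<\kappa_0\le\tfrac12\text{ and }\kappa_0^2C_H^2\le\tfrac12 .
\]
Then $|\nabla\omega|\le\kappa_0\omega/\varrho$ and $\omega^2\le1+1/\varrho$, so that
\[
\|\nabla(\omega g)\|^2=\operatorname{Re}\langle Ag,\omega^2\bar g\rangle+\|g\nabla\omega\|^2\le C+\tfrac12\|\nabla(\omega g)\|^2 .
\]
Thus $\omega\nabla g$ and $\omega g/\varrho$ are bounded in $L^2$.

Let $\psi$ be the product of $g$ with a smooth cut-off function that equals $0$ for $\varrho<\eta$ and $1$ for $\varrho>2\eta$, and whose derivatives of order $i$ are $O(\eta^{-i})$. (If $D=\R^d$, take $\psi=g$.) The previous bounds and interior elliptic regularity give
\[
\|g-\psi\|_{H^1}\le C\eta^{\kappa_0},\qquad\|\psi\|_{H^j(\R^d)}\le C\eta^{-j},\qquad j=d+5 .
\]

We now use the oscillating test function $\psi^h=\Xi_2\psi\in H^1_0(D)$, built with $\delta=h$ and $z=0$. By~\eqref{mult} and~\eqref{twoscale}, the three quantities
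\[
\|\psi^h-\psi\|_{L^2},\qquad\|\psi^h\|_{H^1(\text{layers})},\qquad\Big|\int_D a_0\nabla\tilde w\cdot\nabla\psi^h-\int_D\nabla\tilde w\cdot\nabla\psi\Big|
\]
are $O(h^{1/2}\eta^{-j})$. Here $a_0$ stands for the oscillating bulk coefficient, which equals $a$ outside the layers. We take the restriction of $\psi^h$ as a test function in the equation for $w$, and we use~\eqref{slab}. Up to errors $O(\eta^{\kappa_0}+h^{1/2}\eta^{-j})$, we find
\[
\langle\beta_y,g\rangle-\langle(M-\zeta)w,g\rangle\simeq\int a\nabla w\cdot\nabla\psi^h\simeq\int_D\nabla\tilde w\cdot\nabla g=\langle\tilde w,Ag\rangle\simeq\langle w,Ag\rangle .
\]
By~\eqref{Kpair}, the choice $\eta=h^{1/(4j)}$ bounds $|K(x,y)|$ by a positive power of $h$. The geometric mean of this bound and of the exponential bound of Step 1 gives~\eqref{small}.\qed

\section{Technical results associated with the model problems}\label{appB}

\subsection{Proof of Lemma~\ref{lemInterp}}

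Write $u=P+O(h^{N'})$. Since $u$ is bounded, the exponents of $P$ are non-negative, and there is nothing to prove if $N\le0$. Take $N'\in(0,N)$ larger than all the exponents. At a point of weight $\varpi$, we have $|P(h)|\le C_m(h^{N'}+\varpi^{-m})$. We apply~\eqref{coef} with $h_1=h_0\varpi^{-m/N'}$ and obtain
\[
|c_{\gamma,j}|\le C_m\varpi^{-m(1-\gamma/N')}(1+\ln\varpi)^J .
\]
Since $m$ is arbitrary, the coefficients are finite in every weighted norm. The remainder is therefore bounded both by $Ch^{N'}$ and by $C_m\varpi^{-m}(1+|\ln h|)^J$, for every $m$. A weighted geometric mean of these two bounds gives the result.\qed

\subsection{Proof of Lemma~\ref{lemS}}

It is enough to consider $\lambda\le\frac12$, so that $s\in[\frac38,\frac12]$. We may also take $N$ as large as we wish. Let $q_s$ be the heat kernel of $\mathcal C_\sigma$. We claim that
\begin{equation}\label{qexp}
q_s(x,\lambda x')=\sum_{\nu\in\Lambda_\sigma+\N,\ \nu<N}\lambda^\nu q^{(\nu)}(x,x')+O\big(\lambda^N(1+|x'|)^N\big),\qquad|q^{(\nu)}|\le C(1+|x'|)^\nu,
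\end{equation}
uniformly in $x$. If $d_\sigma=1$, the cone is a line or a half-line, and this is Taylor's formula.

If $d_\sigma\ge2$, let $\phi_j$ be the orthonormal Dirichlet eigenfunctions of the cross-section and $\nu_j\in\Lambda_\sigma$ their exponents. Separation of variables~\cite{Che,BaS} gives
\[
q_s(r\omega,r'\omega')=\frac{(rr')^{1-d_\sigma/2}}{2s}\,e^{-(r^2+r'^2)/4s}\sum_jI_{\nu_j+d_\sigma/2-1}\Big(\frac{rr'}{2s}\Big)\phi_j(\omega)\phi_j(\omega'),
\]
where $I$ is the modified Bessel function. By comparison with the whole sphere, $\sup|\phi_j|$ and the number of exponents below $\nu_j$ are bounded by a power of $1+\nu_j$.

We insert the power series of the Bessel functions. The terms of degree at least $N$ in $rr'$ sum to $O((rr')^Ne^{Crr'})$. For $r'\le1$, the factor $e^{-r^2/4s}$ makes this $O(r'^N)$, uniformly in $r$. Expanding also $e^{-r'^2/4s}$, we obtain a finite sum of terms that are homogeneous in $r'$, of degrees in $\Lambda_\sigma+2\N$, with a remainder $O(r'^N)$. For $r'>1$ the same remainder bound holds, because $q_s$ is bounded. The terms are smooth in $s$, uniformly in $r$. A Taylor expansion in $s-\frac12=-\lambda^2/2$ now gives~\eqref{qexp}.

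In class (b), we insert~\eqref{qexp} in~\eqref{SZ}. In class (a), the kernel depends on the components along $F_\sigma$ only through $\xi=x'_F-y'_F$. Let $g_s$ be the Gaussian kernel of $F_\sigma$. Integration along $F_\sigma$ turns~\eqref{Sk} into
\[
\cS_\lambda k=\lambda^{d_\sigma-2}e^{2s\zeta}\int g_{2s}(x_F-y_F-\lambda\xi)\,q_s(x_\perp,\lambda x'_\perp)\,q_s(y_\perp,\lambda y'_\perp)\,k(\lambda^2\zeta;\xi,x'_\perp,y'_\perp)\,d\xi\,dx'_\perp dy'_\perp ,
\]
where the factors $q_s$ are absent if $d_\sigma=0$. We expand $g_{2s}$ and $e^{2s\zeta}$ by Taylor's formula, and $q_s$ by~\eqref{qexp}. We expand $k$ (or $Z$) in powers of $\lambda^2\zeta$ by Cauchy's estimates. All the coefficients and remainders grow at most polynomially in the integration variables, uniformly in $(x,y)$. They are therefore integrable against $\varpi^{-m}$ for large $m$. The powers of $\lambda$ that appear belong to $\Gamma_0$.\qed

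\end{document}
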